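# The ergodic stochastic maximum principle without dissipativity or convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Pontryagin–Peng maximum principle for diffusions with long-run average cost. The control set is arbitrary, the volatility may be controlled and degenerate, and the dynamics need not be dissipative. There are two structural hypotheses. No control beats the optimal average by more than a bounded total amount, and the linearisation along the optimal path can be stabilised by feedback in the control and a Girsanov shift of the noise. Neither hypothesis can be dropped. Both hold for weakly dissipative elliptic systems and for confined kinetic Langevin systems with controlled volatility. Peng's second adjoint equation gives a false principle in this generality, and we find an equation that replaces it.

## 1. Introduction

Consider
$$dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t,\qquad u_t\in U, \tag{1}$$
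and minimise the lower or upper limit of $\frac1T\mathbb E\int_0^Tf(X_t,u_t)\,dt$. Write $\sigma^j,q^j$ for the columns of $\sigma,q$, and put
$$H(x,u,p,q)=f(x,u)+p\cdot b(x,u)+\sum_jq^j\cdot\sigma^j(x,u).$$
Along a pair $(\bar X,\bar u)$, the adjoint equation is
$$dp_t=-H_x(\bar X_t,\bar u_t,p_t,q_t)\,dt+q_t\,dW_t,\qquad t\ge0, \tag{2}$$
with no terminal condition.

### Previous results

On a finite horizon, Peng [Pe] proved a pointwise maximum principle for arbitrary $U$ and controlled, degenerate $\sigma$. A discounted version is in [OV]. For the ergodic cost, Kushner [Ku] gave a condition of dynamic programming type for stable Markov controls.

The most general necessary ergodic maximum principle that I know is that of Orrieri, Tessitore and Veverka [OTV]. They assume that $U$ is convex and that the system is strongly dissipative: two solutions driven by the same control and noise approach each other exponentially fast. They solve (2) and prove
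$$\limsup_{T\to\infty}\frac1T\mathbb E\int_0^TH_u\cdot(u_t-\bar u_t)\,dt\ge0. \tag{3}$$
They regard convexity as essential, because a spike variation does not change a long-run average.

Cohen and Fedyashov [CF] give a sufficient condition and also solve (2) under strong dissipativity. They raise the weakly dissipative case and observe that (2) is then not solvable in general.

Beyond strong dissipativity, the theory has used dynamic programming [AL, ABG, Co, MZ] or, when the control acts through a change of measure, ergodic BSDEs [FHT, DHT]. A smooth solution $V$ of the Bellman equation gives the adjoint process $p=DV(\bar X)$, but degenerate problems need not have one. Ma and Zhao [MZ], who treat nondegenerate weakly dissipative systems, list the maximum principle as a problem for future work.

### What is new

- **Theorem A** is a Peng-type principle for optimal controls, stationary or not. It assumes no convexity, dissipativity or ellipticity. In place of the averaged inequality (3), it shows that the violation of the full minimum condition has time average zero.
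- **Corollary B** treats stationary optimal controls. Equation (2) then has an exact stationary solution, tied to the ergodic BSDE by $Z=\sigma^\top p$, and the minimum condition holds pointwise.
- **Theorem C** verifies the hypotheses for confined systems that are dissipative only in the directions which the noise does not reach.
- **Section 7** gives four counterexamples. In one, a smooth confined system has an optimal control with no multiplier, normal or abnormal. So there is no unconditional ergodic maximum principle.

The proof makes a spike of length $\varepsilon$ in each unit of time, over a horizon $M/\varepsilon$. If the principle fails, this gains an amount proportional to $M$. A feedback shift of the noise keeps the perturbed path near the optimal one. The total entropy of the shift is bounded as $\varepsilon\to0$, so it does not alter ergodic averages. Shifts of the noise are familiar from Krylov's quasiderivatives [Kr] and from generalised couplings [HMS, BKS].

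## 2. Setting and results

Let $U\subset\mathbb R^l$ be any nonempty Borel set. Let $b,\sigma,f$ be $C^3$ on $\mathbb R^n\times\mathbb R^l$, with derivatives of polynomial growth. An *admissible pair* is a solution $(X,u)$ of (1), with $u$ progressive, on any filtered probability space that satisfies the usual conditions and carries a $d$-dimensional Brownian motion $W$.

Let $\mathcal S$ and $\mathcal H$ be the spaces of progressive processes such that, for every $k$, respectively,
$$\sup_{s\ge0}\mathbb E\sup_{[s,s+1]}|\xi|^k<\infty,\qquad \sup_{s\ge0}\mathbb E\Big(\int_s^{s+1}|\xi|^2dt\Big)^k<\infty .$$
Processes in $\mathcal S$ are called *tempered*. We write $\|\cdot\|_k$ for the norm of $L^k(\mathbb P)$.

The first hypothesis concerns the optimal average cost $\lambda$.

**(B) Bounded advantage.** There is $w(x)=C(1+|x|^{k_0})$ such that
$$\mathbb E\int_0^\tau\big(f(X_t,u_t)-\lambda\big)dt\ge-\mathbb E\big[w(X_0)+w(X_\tau)\big]$$
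whenever $\tau$ is a bounded stopping time, $(X,u)$ is admissible on $[0,\tau]$, and $\sup_{t\le\tau}|X_t|+\sup_{t<\tau}|u_t|$ has all moments.

This is a stochastic form of Willems' condition of finite available storage [Wi]. It involves no regularity of a value function. By Itô's formula it holds if some $V\in C^2$ of polynomial growth satisfies $\mathcal L^uV+f\ge\lambda$, where $\mathcal L^u$ is the generator of (1).

Under (B), no tempered pair has average cost below $\lambda$. We call a tempered admissible pair $(\bar X,\bar u)$ *optimal* if
$$\frac1{T_j}\mathbb E\int_0^{T_j}f(\bar X_t,\bar u_t)\,dt\to\lambda$$
along some integers $T_j\to\infty$. This covers the $\liminf$ criterion. For the $\limsup$ criterion every sequence works.

Fix such a pair and sequence. A process $\xi$ is *negligible* if $T_j^{-1}\mathbb E\int_0^{T_j}|\xi|\,dt\to0$. By Cauchy–Schwarz, a negligible process in $\mathcal H$ stays negligible when multiplied by a tempered process.

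Bars, and derivatives written without arguments, denote evaluation along $(\bar X,\bar u)$. *Gains* are tempered matrix processes $K$ (of size $d\times n$) and $L$ (of size $l\times n$) such that, for some tempered $\eta^0\ge1$,
$$\bar u_t+L_ty\in U\quad\text{whenever }|y|\le1/\eta^0_t.$$
The choice $L=0$ is always allowed. Put
$$A=b_x+b_uL+\bar\sigma K,\qquad B^j=\sigma^j_x+\sigma^j_uL,$$
and let $\Phi(t,s)$ be the fundamental matrix of $dy=Ay\,dt+\sum_jB^jy\,dW^j$.

**(S) Stabilisability.** There are gains and constants $c_0,\gamma>0$ such that
$$2y\cdot Ay+3\sum_j|B^jy|^2\le c_0|y|^2,\qquad \mathbb E\big[|\Phi(t,s)|^2\,\big|\,\mathcal F_s\big]\le c_0e^{-\gamma(t-s)}.$$

The first inequality is only a one-sided Lipschitz bound, and (S) concerns only the given pair. It holds in each of these cases, with $\theta$ a large constant:

- Strongly dissipative systems as in [OTV]: take $K=L=0$.
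- Uniformly elliptic $\sigma$ with $\sigma_x$ bounded, and *any* drift: take $L=0$ and $K=-\bar\sigma^\top(\bar\sigma\bar\sigma^\top)^{-1}(b_x+\theta I)$.
- $b=b_0(x)+u$ with $U=\mathbb R^n$, and any Lipschitz $\sigma(x)$: take $K=0$ and $L=-b_x-\theta I$.

### The adjoint equations

Put
$$\mathcal K(P,Q)=A^\top P+PA+\sum_j\big(B^{j\top}PB^j+B^{j\top}Q^j+Q^jB^j\big).$$
Let $H''$ be the Hessian at $y=0$ of $y\mapsto H(\bar X+y,\bar u+Ly,p,q)$. The adjoint equations of orders zero, one and two are
$$dY=-(\bar f-\lambda)\,dt+d\Lambda+Z\cdot dW+dm^0, \tag{4}$$
$$dp=-\big[H_x+L^\top H_u+K^\top(\bar\sigma^\top p-Z)\big]dt+q\,dW+dm^1, \tag{5}$$
$$dP=-\big[\mathcal K(P,Q)+H''-qK-K^\top q^\top\big]dt+\sum_jQ^jdW^j+dm^2. \tag{6}$$
Here $P,Q^j$ are symmetric and $\Lambda$ is increasing, with $\Lambda_0=0$. The $m^i$ are martingales orthogonal to $W$. They vanish in the Brownian filtration, and in a general filtration we allow such a term in (2) as well. For $K=L=0$, (5) and (6) are Peng's equations.

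Define
$$\mathcal G_t(v)=H(\bar X_t,v,p_t,q_t)-H(\bar X_t,\bar u_t,p_t,q_t)+\tfrac12\operatorname{tr}\big[(\sigma(\bar X_t,v)-\bar\sigma_t)^\top P_t(\sigma(\bar X_t,v)-\bar\sigma_t)\big].$$

**Theorem A.** *Assume (B). Let $(\bar X,\bar u)$ be optimal and let $(K,L)$ be any gains satisfying (S).*

1. *Equation (4) has a solution $(Y,Z)\in\mathcal S\times\mathcal H$ with $\mathbb E\Lambda_{T_j}=o(T_j)$. Given $Z$, equations (5) and (6) have unique solutions in $\mathcal S\times\mathcal H$.*
2. *The processes $\bar\sigma^\top p-Z$ and $L^\top H_u$ are negligible. Thus $(p,q)$ solves (2) up to a negligible drift.*
3. *For every tempered $U$-valued process $v$, the negative part $[\mathcal G_t(v_t)]^-$ is negligible. If $U$ is bounded, so is $[\inf_{v\in U}\mathcal G_t(v)]^-$.*

For convex $U$, take $v=\bar u+\theta(u-\bar u)$ and let $\theta\downarrow0$. This shows that $[H_u\cdot(u-\bar u)]^-$ is negligible for tempered $u$, which is stronger than (3). Theorem A does not formally contain the result of [OTV], since it uses (B) and asks for more moments and derivatives. For smooth data, compact $U$ and bounded $\sigma$, their setting is a special case of Theorem C below.

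Call the pair and gains *stationary* if they are defined for $t\in\mathbb R$ and an invertible measure-preserving map shifts them, the filtration and the increments of $W$ by one unit of time.

**Corollary B.** *Assume (B), and let $(\bar X,\bar u)$ be stationary and optimal.*

*(a) For any stationary gains satisfying (S), the adjoint processes can be taken stationary, with $\Lambda=0$. The pair $(p,q)$ solves (2) and does not depend on the gains. Moreover, $dt\otimes d\mathbb P$-a.e.,*
$$Z=\bar\sigma^\top p,\qquad \bar\sigma^\top q\ \text{is symmetric},\qquad \mathcal G_t(v)\ge0\quad\text{for all }v\in U.$$

*(b) Suppose $d=n$, $\bar\sigma^{-1}\in\mathcal S$ and $\sigma_x$ is bounded. Then such gains exist, and a.e. $\bar u_t$ minimises over $U$*
$$v\mapsto f(\bar X_t,v)+p_t\cdot b(\bar X_t,v)+\tfrac12\operatorname{tr}\big[q_t\bar\sigma_t^{-1}\,\sigma\sigma^\top(\bar X_t,v)\big].$$

So the family (6) runs from Peng's condition, at $K=0$, to Bellman's, as the gain tends to infinity.

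The next theorem has assumptions on the coefficients only. Let $V_T(x)=\inf\mathbb E\int_0^Tf\,dt$, the infimum being over admissible pairs that start at $x$.

**Theorem C.** *Let $U$ be compact and let $\sigma$ be bounded on $\mathbb R^n\times U$. Suppose that, possibly after a linear change of coordinates, there are a positive definite matrix $\Theta$ and constants $C,\gamma,\kappa>0$ such that for all $x,x'$ and $u\in U$,*
$$\Theta x\cdot b(x,u)\le C-\gamma|x|^2, \tag{N1}$$
$$2(x-x')\cdot\big(b(x,u)-b(x',u)\big)+3|\sigma(x,u)-\sigma(x',u)|^2\le-\gamma|x-x'|^2+\kappa|\sigma(x',u)^\top(x-x')|^2. \tag{N2}$$
*Then there is $\lambda$ such that $\sup_T|V_T(x)-\lambda T|$ has polynomial growth. This $\lambda$ is the optimal average cost from every point, it is attained, and (B) holds. Every admissible pair whose initial state has all moments is tempered and satisfies (S) with $K=-\kappa\bar\sigma^\top$, $L=0$. Hence Theorem A applies to every optimal control.*

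Here $|\sigma|$ is the Hilbert–Schmidt norm. Besides strongly dissipative systems, Theorem C covers the following two classes.

*Weakly dissipative elliptic systems.* Condition (N2) holds when $\sigma$ is Lipschitz and uniformly elliptic and $b$ is one-sided Lipschitz. An example is $b=x-x^3+u$.

*Kinetic systems.* Let $dx^1=x^2dt$ and $dx^2=F(x,u)dt+\sigma_0(x,u)dW$, with $F,\sigma_0$ Lipschitz and $\sigma_0$ bounded and uniformly elliptic. Use the coordinates $y^1=x^1$, $y^2=\theta(x^1+x^2)$, with $\theta$ small. For an increment $\delta y$, the left side of (N2) is at most $-|\delta y^1|^2+C_\theta|\delta y^2|^2$, so (N2) holds. Condition (N1) holds, for instance, if $F+x^1+x^2$ is bounded. This allows potentials with many wells.

## 3. The adjoint equations

**Lemma 1.** *Equation (4) has a solution as in Theorem A(1).*

*Proof.* With $\tau\ge t$ ranging over bounded stopping times, put
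$$Y_t=\operatorname*{ess\,inf}_{\tau}\ \mathbb E\Big[\int_t^\tau(\bar f-\lambda)\,ds+w(\bar X_\tau)\,\Big|\,\mathcal F_t\Big]. \tag{7}$$
Taking $\tau=t$ gives $Y_t\le w(\bar X_t)$. Applying (B) from time $t$, under $\mathbb P$ conditioned on events of $\mathcal F_t$, gives $Y_t\ge-w(\bar X_t)$.

The lower Snell envelope $Y_t+\int_0^t(\bar f-\lambda)ds$ is a submartingale with right-continuous mean. Take its càdlàg version, so that $Y\in\mathcal S$. The Doob–Meyer and Kunita–Watanabe decompositions give (4), with $\Lambda$ predictable.

Let $\xi=2\sup_{[s,s+1]}|Y|+\int_s^{s+1}|\bar f-\lambda|\,dt$. For stopping times $\tau$ in $[s,s+1]$,
$$\mathbb E[\Lambda_{s+1}-\Lambda_\tau\mid\mathcal F_\tau]\le\mathbb E[\xi\mid\mathcal F_\tau].$$
By the Garsia–Neveu lemma [DM, Ch. VI], this implies $\|\Lambda_{s+1}-\Lambda_s\|_k\le k\|\xi\|_k$. The Burkholder–Davis–Gundy (BDG) inequality now gives $Z\in\mathcal H$. Finally,
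$$\mathbb E\Lambda_{T_j}=\mathbb E\int_0^{T_j}(\bar f-\lambda)\,dt+O(1)=o(T_j).\qquad\square$$

**Lemma 2.** *Under (S) there are $r\in(2,3]$ and $C,\gamma'>0$ such that*
$$\mathbb E\Big[\sup_{t'\in[t+i,t+i+1]}|\Phi(t',t)|^r\,\Big|\,\mathcal F_t\Big]\le Ce^{-\gamma'i}. \tag{8}$$
*If $s$ is an integer, $\Delta_s=0$ and*
$$d\Delta=(A\Delta+\alpha)\,dt+\sum_j(B^j\Delta+\beta^j)\,dW^j, \tag{9}$$
*then*
$$\sup_{i\ge s}\Big\|\sup_{[i,i+1]}|\Delta|\Big\|_r\le C\sup_{i\ge s}\Big\|\Big(\int_i^{i+1}(|\alpha|^2+|\beta|^2)\,dt\Big)^{1/2}\Big\|_r. \tag{10}$$

*Proof.* Let $2\le r\le3$. Use the first part of (S) and the inequality $|x+y|^2\le\frac54|x|^2+5|y|^2$. For any solution of (9), the drift of $|\Delta|^r$ is then at most
$$r|\Delta|^{r-2}\Big(\frac{c_0}2|\Delta|^2-\frac14\sum_j|B^j\Delta|^2+|\Delta||\alpha|+5|\beta|^2\Big).$$
Localise, multiply by $e^{-rc_0t/2}$ and take expectations. This bounds $\mathbb E\int|\Delta|^{r-2}\sum_j|B^j\Delta|^2dt$, which controls the martingale part through BDG. Young's inequality then gives, for each $\ell$,
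$$\mathbb E\Big[\sup_{[t,t+\ell]}|\Delta|^r\Big|\mathcal F_t\Big]\le C_\ell\,\mathbb E\Big[|\Delta_t|^r+\Big(\int_t^{t+\ell}(|\alpha|^2+|\beta|^2)\Big)^{r/2}\Big|\mathcal F_t\Big]. \tag{11}$$

Choose an integer $\ell$ with $c_0e^{-\gamma\ell}\le\frac14$. The first part of (S) also gives $\mathbb E[|\Phi(t+\ell,t)y|^4\mid\mathcal F_t]\le e^{2c_0\ell}|y|^4$. Interpolating between the second and fourth moments, we find $r>2$ with
$$\mathbb E\big[|\Phi(t+\ell,t)y|^r\mid\mathcal F_t\big]\le\tfrac12|y|^r.$$
Iterating this and using (11) proves (8).

For (10), write $\Delta_{t+\ell}$ as $\Phi(t+\ell,t)\Delta_t$ plus the solution of (9) started from zero at $t$. The first term has norm at most $2^{-1/r}\|\Delta_t\|_r$, and (11) bounds the second. Sum the geometric series and apply (11) once more. $\square$

**Lemma 3.** *Assume (S), and let $F\in\mathcal H$ take values in $\mathbb R^n$, respectively in the symmetric matrices. Write $d\mathcal N=\sum_j\chi^jdW^j+dm$, with $m$ orthogonal to $W$. The equations*
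$$d\pi=-\Big(A^\top\pi+\sum_jB^{j\top}\chi^j+F\Big)dt+d\mathcal N,\qquad d\pi=-\big(\mathcal K(\pi,\chi)+F\big)dt+d\mathcal N$$
*have unique solutions $(\pi,\chi)\in\mathcal S\times\mathcal H$, given respectively by*
$$\pi_t=\mathbb E\Big[\int_t^\infty\Phi(s,t)^\top F_s\,ds\Big|\mathcal F_t\Big],\qquad \pi_t=\mathbb E\Big[\int_t^\infty\Phi(s,t)^\top F_s\Phi(s,t)\,ds\Big|\mathcal F_t\Big]. \tag{12}$$
*Each moment of $[\mathcal N]_{s+1}-[\mathcal N]_s$ is bounded in $s$.*

*Proof.* Let $\Psi=\Phi$ in the first case. In the second, let $\Psi$ be the map $S\mapsto\Phi S\Phi^\top$ on symmetric matrices. In both cases $\Psi$ solves a linear equation $d\Psi=\mathbf A\Psi\,dt+\sum_j\mathbf B^j\Psi\,dW^j$ with tempered coefficients. The driver of the backward equation is $\mathbf A^\top\pi+\sum_j\mathbf B^{j\top}\chi^j+F$. Estimate (8) holds for $\Psi$ with exponent $r/2>1$, after decreasing $\gamma'$. Let $\rho$ be the conjugate exponent.

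Define $\pi$ by (12). The process $\Psi(t,0)^\top\pi_t+\int_0^t\Psi(s,0)^\top F_s\,ds$ is a martingale, and $\Psi$ is invertible. Hence $\pi$ has a càdlàg version, and Itô's formula shows that it solves the equation with a local martingale $\mathcal N$.

For $t\in[s,s+1]$, Hölder's inequality gives, with some $\gamma''>0$,
$$|\pi_t|\le C\sum_{i\ge0}e^{-\gamma''i}\,\mathbb E\Big[\Big(\int_{s+i}^{s+i+2}|F|\Big)^\rho\,\Big|\,\mathcal F_t\Big]^{1/\rho}.$$
By Doob's inequality, $\pi\in\mathcal S$.

Itô's formula for $|\pi|^2$ and Young's inequality give, on $[s,s+1]$,
$$[\mathcal N]_t-[\mathcal N]_s\le\xi_s+4\Big|\int_s^t\pi_-\cdot d\mathcal N\Big|,$$
where each moment of $\xi_s$ is bounded in $s$. The jumps of $\mathcal N$ are bounded by $2\sup|\pi|$, so we may localise and apply BDG and Young's inequality. This proves the moment bound for $[\mathcal N]$, and hence $\chi\in\mathcal H$.

If $\pi$ is the difference of two solutions, then $\Psi(t,s)^\top\pi_t$ is a local martingale whose supremum on bounded intervals is integrable. Thus $\pi_s=\mathbb E[\Psi(t,s)^\top\pi_t\mid\mathcal F_s]$. By (8), this tends to zero in $L^1$ as $t\to\infty$. $\square$

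Equation (5) is the first equation of Lemma 3 with $F=f_x+L^\top f_u-K^\top Z$. Equation (6) is the second, with $F=H''-qK-K^\top q^\top$. This proves Theorem A(1).

## 4. Proof of the maximum principle

**Proposition 4.** *Let $v$ be tempered and $U$-valued. Let $z$ be progressive and $\mathbb R^d$-valued, with $|z|\le1$. Put*
$$g_t=\mathcal G_t(v_t)+z_t\cdot(\bar\sigma_t^\top p_t-Z_t).$$
*Then $g^-$ is negligible.*

*Proof.* Let $(\Pi,\Gamma)$ solve the matrix equation of Lemma 3 with $F=K^\top K$, and let $\mathcal N$ be its martingale part. By (12), $\Pi\ge0$.

Let $\eta\in\mathcal S$ be a large multiple of a large power of
$$\eta^0+|\bar X|+|\bar u|+|v|+|K|+|L|+|Y|+|p|+|P|+|\Pi|,$$
and put
$$\zeta=\eta\,(1+|Z|+|q|+|Q|+|\Gamma|)\in\mathcal H.$$
The multiple and the power depend only on $b,\sigma,f,w$. They are chosen so that $|g|\le\zeta$ and the Taylor estimates below hold whenever $|\Delta|\le1$.

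Suppose that $g^-$ is not negligible. For $c,R>0$, let $\mathcal A=\{g\le-2c,\ \zeta\le R\}$. Then
$$g^-\le2c+\zeta^2/R+R1_{\mathcal A}.$$
We can therefore fix $c$ and $R$, and pass to a subsequence, so that
$$\frac1{T_j}\mathbb E\int_0^{T_j}1_{\mathcal A}\,dt\to\mu>0. \tag{13}$$

**Step 1. The competitor.** Fix $M\ge1$. Let $T>M$ and $s\ge T$ be integers, and put $\varepsilon=M/T$. Constants may depend on $M$ and $R$, but never on $s$ or $T$. We write $O(\varepsilon^+)$ for a bound by a constant times a positive power of $\varepsilon$, and
$$\langle\xi\rangle_s=\frac1T\int_s^{s+T}\xi_t\,dt.$$

The spike set consists of the first $\varepsilon$ units of time spent in $\mathcal A$ during each unit interval:
$$\Sigma=\Big\{t\in\mathcal A\cap[s,s+T):\int_{\lfloor t\rfloor}^t1_{\mathcal A}<\varepsilon\Big\}.$$
It is progressive. Since $\min(\varepsilon,x)\ge\varepsilon x$ on $[0,1]$, its Lebesgue measure satisfies
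$$|\Sigma\cap[i,i+1]|\le\varepsilon,\qquad M\langle1_{\mathcal A}\rangle_s\le|\Sigma|\le M. \tag{14}$$

Writing $\Delta=X-\bar X$, solve from $X_s=\bar X_s$ the equation
$$dX=b(X,u)\,dt+\sigma(X,u)(dW+h\,dt),$$
where
$$u=v\,1_\Sigma+(\bar u+L\Delta)1_{\Sigma^c},\qquad h=K\Delta+z1_\Sigma.$$

Put $a=(r/2-1)/(r+1)$ and $N=2M(R+1)+2$. Let $\tau$ be the minimum of $s+2T$ and the first time after $s$ at which one of the following occurs:
$$\eta_t>\varepsilon^{-a/2},\qquad|\Delta_t|\ge\varepsilon^a,\qquad\int_s^t|h|^2\ge N. \tag{15}$$
Before $\tau$ the coefficients are bounded and Lipschitz in $\Delta$, so the solution exists on $[s,\tau]$. Also $|\Delta|\le1/\eta^0$ before $\tau$, so $u$ takes values in $U$.

**Step 2. Early stopping is unlikely.** By Taylor's formula, $\Delta$ solves (9) before $\tau$, with
$$|\alpha|+|\beta|\le\eta\,(|\Delta|^2+1_\Sigma)\le\varepsilon^{a/2}|\Delta|+R1_\Sigma.$$
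Let $\Delta_i^*=\sup\{|\Delta_t|:t\in[i,i+1],\ t\le\tau\}$, with $\sup\emptyset=0$. Apply (10), setting $\alpha=\beta=0$ after $\tau$. By (14),
$$\max_i\|\Delta_i^*\|_r\le C\varepsilon^{a/2}\max_i\|\Delta_i^*\|_r+C\sqrt\varepsilon.$$
Hence, for large $T$,
$$\max_i\|\Delta_i^*\|_r\le C\sqrt\varepsilon. \tag{16}$$

Fix $1<\rho<\rho_1<r/2$. Let $\xi_i$ be random variables, each of whose moments is bounded in $i$. Since $\Delta_i^*\le1$ and $3\rho_1\ge r$, Hölder's inequality and (16) give
$$\Big\|\sum_{i=s}^{s+2T-1}\xi_i(\Delta_i^*)^3\Big\|_\rho\le CT\varepsilon^{r/(2\rho_1)}=O(\varepsilon^+). \tag{17}$$
In particular, $\mathcal E=\int_s^\tau\zeta|\Delta|^3dt$ satisfies $\|\mathcal E\|_\rho=O(\varepsilon^+)$.

By the equation for $\Pi$, the drift of $\Delta^\top\Pi\Delta$ is at most $-|K\Delta|^2+\zeta|\Delta|^3+\zeta1_\Sigma$. Its martingale part is
$$\mathcal M=\int\Delta^\top(d\mathcal N)\Delta+2\int\Delta^\top\Pi\,(\sigma(X,u)-\bar\sigma)\,dW.$$
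With $\xi_i=[\mathcal N]_{i+1}-[\mathcal N]_i+\sup_{[i,i+1]}\eta^2$, we have
$$[\mathcal M]_\tau\le C\sum_i\xi_i(\Delta_i^*)^4+CR^2M\varepsilon^{2a}.$$
Thus $\mathbb E\mathcal M_\tau^2=O(\varepsilon^+)$, by (17).

Since $\Pi\ge0$ and $\Delta_s=0$, we get $\int_s^\tau|K\Delta|^2dt\le RM+\mathcal E+\mathcal M_\tau$. Therefore
$$\int_s^\tau|h|^2dt\le N-2+2(\mathcal E+|\mathcal M_\tau|).$$
So the third event in (15) causes stopping with probability $O(\varepsilon^+)$. By (16), the second does so with probability at most $CT\varepsilon^{r/2-ra}=O(\varepsilon^a)$. The first does so with probability at most $C_kT\varepsilon^{ka/2}$, for every $k$. Altogether,
$$\mathbb P(\tau<s+2T)=O(\varepsilon^+). \tag{18}$$

**Step 3. The cost of the competitor.** Define $\tilde{\mathbb P}=D\,\mathbb P$, where
$$D=\exp\Big(-\int_s^\tau h\cdot dW-\frac12\int_s^\tau|h|^2dt\Big).$$
Since $\int_s^\tau|h|^2dt\le N$, we have $\mathbb ED^k\le e^{k^2N/2}$ for $k\ge1$, uniformly in $s$ and $T$. The two measures agree on $\mathcal F_s$.

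Under $\tilde{\mathbb P}$, the process $\tilde W=W+\int h1_{[s,\tau)}dt$ is a Brownian motion, and $(X,u)$ is admissible on $[s,\tau]$. The $m^i$ remain local martingales, because they are orthogonal to $W$.

Write $\delta b=b(X,u)-\bar b$, $\delta\sigma=\sigma(X,u)-\bar\sigma$ and $\delta H=H(X,u,p,q)-H(\bar X,\bar u,p,q)$. Then
$$d\Delta=(\delta b+\bar\sigma h)\,dt+\delta\sigma\,d\tilde W.$$
Put
$$\phi=Y+p\cdot\Delta+\tfrac12\Delta^\top P\Delta.$$
By (4)–(6), the $\tilde{\mathbb P}$-drift of $\phi+\int(f(X,u)-\lambda)\,dt-\Lambda$ is $I_1+I_2$, where
$$I_1=\delta H-(H_x+L^\top H_u)\cdot\Delta+(\bar\sigma^\top p-Z)\cdot(h-K\Delta)-\Delta^\top qh,$$
$$\begin{aligned}I_2={}&-\tfrac12\Delta^\top\Big[\mathcal K(P,Q)+H''-qK-K^\top q^\top+\sum_jh^jQ^j\Big]\Delta\\&+\Delta^\top P(\delta b+\bar\sigma h)+\tfrac12\operatorname{tr}(\delta\sigma^\top P\,\delta\sigma)+\sum_j\Delta^\top Q^j\delta\sigma^j.\end{aligned}$$

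Off $\Sigma$ we have $h=K\Delta$. Also $\delta b+\bar\sigma h=A\Delta$ and $\delta\sigma^j=B^j\Delta$, up to quadratic terms. Hence, up to cubic terms,
$$I_1=\tfrac12\Delta^\top H''\Delta-\Delta^\top qK\Delta,\qquad I_2=-\tfrac12\Delta^\top H''\Delta+\Delta^\top qK\Delta.$$
These cancel, so $|I_1+I_2|\le\zeta|\Delta|^3$ off $\Sigma$.

On $\Sigma$, the value of $I_1+I_2$ at $\Delta=0$ is $g$. So on $\Sigma$, for large $T$,
$$I_1+I_2\le g+\zeta|\Delta|\le-2c+R\varepsilon^a\le-c.$$

The local martingale part is a true $\tilde{\mathbb P}$-martingale. Indeed, every other term in the decomposition has a supremum on $[s,\tau]$ with all $\mathbb P$-moments, and $D\in L^2(\mathbb P)$.

**Step 4. Use of (B).** Let $t\in[s+T,s+2T]$, and apply (B) under $\tilde{\mathbb P}$ on $[s,\tau\wedge t]$. Since $w(X)+|\phi|\le\eta$, Step 3 gives
$$c\,\tilde{\mathbb E}|\Sigma\cap[s,\tau]|\le\mathbb E\eta_s+\tilde{\mathbb E}\eta_{\tau\wedge t}+\tilde{\mathbb E}\mathcal E+\tilde{\mathbb E}[\Lambda_{s+2T}-\Lambda_s].$$

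For every $k$ we have $\|\sup_{[s,s+2T]}\eta\|_k\le C_kT^{1/k}$. Hölder's inequality with $k$ large, (18) and the bounds on $D$ therefore give
$$\tilde{\mathbb E}\eta_{\tau\wedge t}\le\tilde{\mathbb E}\eta_t+O(\varepsilon^+).$$
In the same way, $\tilde{\mathbb E}\mathcal E=O(\varepsilon^+)$ and $\tilde{\mathbb E}|\Sigma\setminus[s,\tau]|=O(\varepsilon^+)$. Use (14) and average over $t$:
$$cM\,\tilde{\mathbb E}\langle1_{\mathcal A}\rangle_s\le\mathbb E\eta_s+\tilde{\mathbb E}\langle\eta\rangle_{s+T}+\tilde{\mathbb E}[\Lambda_{s+2T}-\Lambda_s]+O(\varepsilon^+).$$

A past average $\langle\xi\rangle_{s-T}$ is $\mathcal F_s$-measurable, so it has the same mean under both measures. Replace the two averages above by past averages, and use the bound on $\|D\|_2$. We obtain
$$\begin{aligned}cM\,\mathbb E\langle1_{\mathcal A}\rangle_{s-T}\le{}&2\sup_t\mathbb E\eta_t+O(\varepsilon^+)+C\|\Lambda_{s+2T}-\Lambda_s\|_2\\&+C\|\langle1_{\mathcal A}\rangle_s-\langle1_{\mathcal A}\rangle_{s-T}\|_2+C\|\langle\eta\rangle_{s+T}-\langle\eta\rangle_{s-T}\|_2.\end{aligned} \tag{19}$$

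**Step 5. Averaging over the starting time.** For a bounded sequence $(x_s)$, let $\mathfrak m(x_s)$ be the limit of $T_j^{-1}\sum_{s<T_j}x_s$ along a fixed free ultrafilter in $j$. The functional $\mathfrak m$ is linear, positive and shift invariant. Apply it to (19). By (13), the left side becomes $cM\mu$.

For fixed $T$, Lemma 1 gives $\mathfrak m(\mathbb E[\Lambda_{s+2T}-\Lambda_s])=0$. The third moments of these increments are bounded in $s$. The inequality $\|\xi\|_2^4\le\mathbb E|\xi|\,\mathbb E|\xi|^3$ and Jensen's inequality then give
$$\mathfrak m(\|\Lambda_{s+2T}-\Lambda_s\|_2)=0.$$

For $\xi\in\{1_{\mathcal A},\eta\}$, put $E(T)=\mathfrak m(\mathbb E\langle\xi\rangle_s^2)$. An average over an interval of length $2T$ is the mean of two adjacent averages of length $T$. The parallelogram identity therefore gives
$$\mathfrak m\big(\|\langle\xi\rangle_{s+T}-\langle\xi\rangle_s\|_2^2\big)=4\big(E(T)-E(2T)\big).$$
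Along $T=2^i$, the sequence $E(T)$ is thus nonnegative and nonincreasing, so the right side tends to zero. Hence the means of the last two terms of (19) tend to zero.

We conclude that $cM\mu\le2\sup_t\mathbb E\eta_t$. But $M$ was arbitrary, and $c,\mu,\eta$ do not depend on it. This is a contradiction. $\square$

**End of the proof of Theorem A.** Taking $z=0$ gives the first claim of part 3. If $U$ is bounded, let $v_t$ be the first point of a fixed dense sequence in $U$ at which $\mathcal G_t\le\inf_U\mathcal G_t+e^{-t}$. This gives the second claim.

Next take $v=\bar u$, and let $z$ be the unit vector opposite to $\bar\sigma^\top p-Z$. This shows that $\bar\sigma^\top p-Z$ is negligible.

Finally, let $y$ be the unit vector along $L^\top H_u$, and take $v=\bar u-\theta Ly/\eta^0$ with $0<\theta\le1$. (Unit vectors along zero are taken to be zero.) Taylor's formula gives
$$|L^\top H_u|/\eta^0\le\theta^{-1}[\mathcal G(v)]^-+\theta\zeta',$$
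with $\zeta'\in\mathcal H$ independent of $\theta$. Take time averages and then let $\theta\downarrow0$. Thus $|L^\top H_u|/\eta^0$ is negligible, and so is $L^\top H_u$. $\square$

## 5. Proof of Corollary B

(a) Formulas (7) and (12) commute with the shift. By uniqueness of semimartingale decompositions, $Z,q,Q$ and the increments of $\Lambda$ are stationary too. For a stationary process $\xi$, the number $\mathbb E\int_i^{i+1}|\xi|\,dt$ does not depend on $i$. A negligible stationary process therefore vanishes a.e. For the same reason, $\Lambda=0$.

Theorem A now gives $Z=\bar\sigma^\top p$ and $L^\top H_u=0$, so (5) reduces to (2). It also gives $\mathcal G_t(v)\ge0$ a.e., for each $v$ in a countable dense subset of $U$. By continuity this holds for all $v\in U$.

If $(K',L')$ are other gains satisfying (S), the inequality $\mathcal G\ge0$ forces $L'^\top H_u=0$. So $(p,q)$ also solves (5) for these gains, and Lemma 3 identifies the two solutions.

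For the symmetry, add an antisymmetric matrix $J$ as a further control variable, and replace $\sigma$ by $\sigma e^J$. Hypothesis (B) still holds, since $\int e^JdW$ is a Brownian motion. The given pair with $J=0$ is optimal. Extending $L$ by zero leaves its adjoint processes unchanged. Minimality at $J=0$ gives $\operatorname{tr}(q^\top\bar\sigma J)=0$ for every antisymmetric $J$.

(b) For large $\theta$, take $L=0$ and $K=-\bar\sigma^{-1}(b_x+\theta I)$. Then $A=-\theta I$ and (S) holds. Moreover $\Phi(s,t)=e^{-\theta(s-t)}\Psi_s\Psi_t^{-1}$, where $d\Psi=\sum_j\sigma_x^j\Psi\,dW^j$ and $\Psi_0=I$.

By (a), the matrix $S=q\bar\sigma^{-1}$ is symmetric. The source term of (6) is $2\theta S+F^0$, with $F^0\in\mathcal H$ independent of $\theta$. By (12),
$$\Psi_t^\top P_t^\theta\Psi_t=\mathbb E\Big[\int_t^\infty e^{-2\theta(s-t)}\,\Psi_s^\top(2\theta S_s+F_s^0)\Psi_s\,ds\,\Big|\,\mathcal F_t\Big].$$
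The moments of $\Psi$ grow at most exponentially, and $2\theta e^{-2\theta s}$ is an approximate identity. So, as $\theta\to\infty$, the right side converges to $\Psi^\top S\Psi$ in $L^2(dt\otimes d\mathbb P)$ on bounded intervals.

Hence $\mathcal G\ge0$ remains true with $S$ in place of $P$. The claim follows from $q=S\bar\sigma$ and the identity
$$\operatorname{tr}\big[q^\top(\sigma-\bar\sigma)\big]+\tfrac12\operatorname{tr}\big[(\sigma-\bar\sigma)^\top S(\sigma-\bar\sigma)\big]=\tfrac12\operatorname{tr}\big[S(\sigma\sigma^\top-\bar\sigma\bar\sigma^\top)\big].\qquad\square$$

## 6. Proof of Theorem C

We adapt the Harris-type arguments of [HM, HMS] to the Bellman operator.

Choose $\omega(x)=1+|x|^{k_0}$, with $k_0\ge2$, such that $|f|+|f_x|\le C\omega$ on $\mathbb R^n\times U$. Apply Itô's formula to powers of $\Theta x\cdot x$ and use (N1). Every admissible pair whose initial state has all moments is then tempered. Moreover, for some $a_0\ge1$ and $c>0$, uniformly over pairs starting at $x$,
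$$\|\omega(X_t)\|_2\le a_0+Ce^{-ct}\omega(x). \tag{20}$$

Let $x\to x'$ in (N2). With $K=-\kappa\bar\sigma^\top$ and $L=0$, this gives $2y\cdot Ay+3\sum_j|B^jy|^2\le-\gamma|y|^2$. Thus (S) holds.

We use the dynamic programming principle in the weak formulation [ET], in two forms. First, $V_{T+\ell}=\mathcal B_\ell V_T$, where
$$\mathcal B_\ell\psi(x)=\inf\mathbb E\Big[\int_0^\ell f\,dt+\psi(X_\ell)\Big].$$
Second, for every tempered admissible pair and every stopping time $\tau\le T$,
$$\mathbb EV_T(X_0)\le\mathbb E\Big[\int_0^\tau f\,dt+V_{T-\tau}(X_\tau)\Big]. \tag{21}$$

**Step 1. A coupling.** Fix $\ell$, two points $x,x'$ at distance $\delta$, and an admissible pair $(X',u)$ starting at $x'$. With $\Delta=X-X'$, solve from $X_0=x$ the equation
$$dX=b(X,u)\,dt+\sigma(X,u)(dW+h\,dt),\qquad h_t=-\kappa\,\sigma(X'_t,u_t)^\top\Delta_t1_{t<\vartheta},$$
where $\vartheta=\inf\{t:|\Delta_t|\ge e^{\gamma\ell/2}\}$. The shift $h$ is bounded. Let $\tilde{\mathbb P}=D\,\mathbb P$ be the corresponding Girsanov measure on $[0,\ell]$. Under it, $(X,u)$ is admissible.

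By (N2), the $\tilde{\mathbb P}$-drift of $|\Delta|^2$ before $\vartheta$ is at most $-\gamma|\Delta|^2-|h|^2/\kappa$. Put $E_t=\{\vartheta>t,\ |\Delta_t|\le1\}$. For $t\le\ell$ it follows that
$$\tilde{\mathbb P}(E_t^c)+\tilde{\mathbb E}[|\Delta_t|^2;E_t]\le e^{-\gamma t}\delta^2,\qquad\tilde{\mathbb E}\log D=\tfrac12\tilde{\mathbb E}\int_0^\ell|h|^2dt\le\kappa\delta^2/2. \tag{22}$$
Jensen's inequality gives $\mathbb E\sqrt D=\tilde{\mathbb E}D^{-1/2}\ge e^{-\kappa\delta^2/4}$. Consequently,
$$\|\sqrt D-1\|_2^2\le\kappa\delta^2/2,\qquad\mathbb E[1\wedge D]\ge\tfrac12(\mathbb E\sqrt D)^2\ge\tfrac12e^{-\kappa\delta^2/2}. \tag{23}$$

The measure $\nu_t=1_{E_t}(1\wedge D)\,\mathbb P$ lies below both $\mathbb P$ and $\tilde{\mathbb P}$. We have $(D-1)^+\le2\sqrt D\,|\sqrt D-1|$, $(1-D)^+\le2|\sqrt D-1|$ and $1\wedge D\le\sqrt D$. So (22), (23) and Cauchy–Schwarz give, for $\xi\ge0$,
$$\int\xi\,d(\tilde{\mathbb P}-\nu_t)\le C\delta\|\xi\|_{L^2(\tilde{\mathbb P})},\qquad\int\xi\,d(\mathbb P-\nu_t)\le C\delta\|\xi\|_{L^2(\mathbb P)}. \tag{24}$$
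Here and below, $C$ does not depend on $\ell$.

**Step 2. Two seminorms.** Let $\delta_0$ be the diameter of $\{\omega\le8a_0\}$. Put $\beta=\frac14e^{-\kappa\delta_0^2/2}$ and $a=2a_0/\beta$, and define
$$[\psi]_0=\sup_{x,x'}\frac{\psi(x)-\psi(x')}{2a+\omega(x)+\omega(x')},\qquad[\psi]_1=\sup_{0<|x-x'|\le1}\frac{\psi(x)-\psi(x')}{\omega(x)|x-x'|}.$$
After subtracting the constant $\sup(\psi-[\psi]_0(a+\omega))$ from $\psi$, we have $|\psi|\le[\psi]_0(a+\omega)$. Split off the common part $\nu_t$ of the two measures. By (20) and (22),
$$\begin{aligned}\tilde{\mathbb E}\psi(X_t)-\mathbb E\psi(X'_t)\le{}&Ce^{-\gamma t/2}\omega(x)\,\delta\,[\psi]_1\\&+[\psi]_0\Big\{\int(a+\omega(X_t))\,d(\tilde{\mathbb P}-\nu_t)+\int(a+\omega(X'_t))\,d(\mathbb P-\nu_t)\Big\}.\end{aligned} \tag{25}$$
For $\delta\le1$, (24) bounds the braces by $C\omega(x)\delta$. The same computation with $f(\cdot,u_t)$ in place of $\psi$ bounds the difference of running costs by $C\ell\,\omega(x)\delta$. Since $(X',u)$ was arbitrary,
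$$[\mathcal B_\ell\psi]_1\le C[\psi]_0+Ce^{-\gamma\ell/2}[\psi]_1+C\ell. \tag{26}$$

Now put $\varsigma=\omega(x)+\omega(x')$. For large $\ell$, (20) gives
$$\tilde{\mathbb E}\omega(X_\ell)+\mathbb E\omega(X'_\ell)\le2a_0+\varsigma/2.$$
If $\varsigma\ge8a_0$, then directly
$$\tilde{\mathbb E}\psi(X_\ell)-\mathbb E\psi(X'_\ell)\le(2a+\tfrac34\varsigma)[\psi]_0\le\frac{a+3a_0}{a+4a_0}\,(2a+\varsigma)[\psi]_0.$$
If $\varsigma<8a_0$, then $\delta\le\delta_0$. By (22) and (23), $\nu_\ell$ has mass at least $\beta$ for large $\ell$. The braces in (25) are then at most
$$2a(1-\beta)+2a_0+\varsigma/2\le(1-\beta/2)(2a+\varsigma).$$
In both cases the running costs are bounded by $C\ell\varsigma$. So there is $\theta<1$, independent of $\ell$, such that
$$[\mathcal B_\ell\psi]_0\le\theta[\psi]_0+Ce^{-\gamma\ell/2}[\psi]_1+C\ell. \tag{27}$$

**Step 3. Conclusion.** For large $\ell$, the matrix
$$\begin{pmatrix}\theta&Ce^{-\gamma\ell/2}\\C&Ce^{-\gamma\ell/2}\end{pmatrix}$$
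has spectral radius less than one. Iterating (26) and (27) from $V_0=0$ gives $\sup_i[V_{i\ell}]_0<\infty$. Also $|V_T-V_{i\ell}|\le C\ell\,\omega$ when $|T-i\ell|\le\ell$. With $\ell$ now fixed, we get
$$|V_T(x)-V_T(0)|\le C\omega(x)\qquad\text{for all }T.$$

Dynamic programming and (20) now give $|V_{T+T'}(0)-V_T(0)-V_{T'}(0)|\le C$. By the subadditive lemma, $|V_T(0)-\lambda T|\le C$ for some $\lambda$. Hence
$$|V_T(x)-\lambda T|\le C\omega(x).$$
Inserting this in (21) proves (B), after extending the control by a constant beyond $\tau$. It also shows that no control has average cost below $\lambda$.

Finally, concatenate controls that are optimal within $1$ for the horizons $1,2,3,\dots$. By (20), the $i$-th block has expected cost at most $\lambda i+C$. The cost up to time $T$ is therefore $\lambda T+O(\sqrt T)$, and $\lambda$ is attained. $\square$

## 7. Counterexamples

All four examples have $n=d=1$.

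**Example 1. Peng's second adjoint equation gives a false principle.** Let $u=(\alpha,\beta)\in\mathbb R\times\{1,2\}$, and
$$dX=(\tfrac34X+\alpha)\,dt+\beta\,dW,\qquad f=x^2+\alpha^2-2\beta^2.$$
For $V=2x^2$ we have $\mathcal L^uV+f=(2x+\alpha)^2$. So (B) holds with $\lambda=0$, and the stationary pair with $\bar\alpha=-2\bar X$ and $\bar\beta=1$ is optimal.

Minimality in $\alpha$ forces $p=4\bar X$, and hence $q=4$. Then $\mathcal G(\bar\alpha,2)=\frac12(P-4)$. Peng's equation is
$$dP=-(\tfrac32P+2)\,dt+Q\,dW.$$
Every solution that is square integrable on bounded intervals has $\mathbb EP_t\to-4/3$, so it violates the minimum condition.

In contrast, (6) with $L=0$ and a constant $K<-\frac34$ gives
$$P=4+\frac4{|K|-3/4}.$$
This satisfies the minimum condition, and it decreases to the sharp value $4$ as $K\to-\infty$.

**Example 2. The negligible drift in Theorem A(2) is necessary.** Let $dX=u\,dt+dW$, with $U=\mathbb R$ and $f=x^2+u^2$. For $V=x^2$ we have $\mathcal L^uV+f=1+(x+u)^2$. So $\bar u_t=-\bar X_t+(1+t)^{-1/2}$ is optimal, and (B) and (S) hold. But $\mathbb E\bar X_t\sim t^{-1/2}$, and (2) gives $\frac d{dt}\mathbb Ep_t=-2\mathbb E\bar X_t$. Thus (2) has no tempered solution.

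**Example 3. Without (B) there may be no multiplier at all.** Let $U=[-1,1]$ and
$$dX=(b_0(X)+u)\,dt+\sin X\,dW,\qquad f=\varphi(x)+u^2.$$
Take $b_0$ smooth and odd, equal to $-x$ near zero and near infinity, with $b_0(\pi)>1$. Take $\varphi$ smooth, supported in $(-\pi,\pi)$ and equal to $x$ near zero.

The set $\{|x|\ge\pi\}$ is absorbing for every control. From $\delta\le|x|<\pi$, it is reached within unit time with probability at least some $c_\delta>0$, whatever the control. This follows by comparison with the controls $u\equiv\mp1$ and the support theorem. The expected total time spent in $\{\delta\le|x|<\pi\}$ is therefore at most $1/c_\delta$.

Since $\delta$ is arbitrary, every control has nonnegative lower average cost. So $\bar X=\bar u=0$ is optimal. It satisfies (S) with $K=L=0$, because $\mathbb E\,\Phi(t,0)^2=e^{-t}$.

Now give the cost a multiplier $p_0\ge0$. The minimum condition says that $u=0$ minimises $pu+p_0u^2$, so $p=0$. The adjoint equation then gives $q=0$ and $p_0\varphi'(0)=0$. Hence $(p_0,p,q)=0$.

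**Example 4. Hypothesis (S) cannot be dropped.** Let $U=[-1,1]$, $dX=X\,dt+u^3dW$ and $f=x^2-\frac12u^4$. For $V=|x|^{4/3}$ and $x\ne0$, the weighted arithmetic–geometric mean inequality gives
$$\mathcal L^uV=\tfrac43|x|^{4/3}+\tfrac29u^6|x|^{-2/3}\ge(4/9)^{1/3}u^4\ge\tfrac12u^4.$$
By the occupation formula, $u_t=0$ for a.e. $t$ at which $X_t=0$. The Itô–Tanaka formula therefore gives (B) with $\lambda=0$, and $\bar X=\bar u=0$ is optimal. But for any real $q$ and $P$,
$$\mathcal G(v)=qv^3-\tfrac12v^4+\tfrac12Pv^6$$
is negative for some small $v$.

## References

- [ABG] A. Arapostathis, V. S. Borkar, M. K. Ghosh, *Ergodic Control of Diffusion Processes*, Cambridge University Press, 2012.
- [AL] M. Arisawa, P.-L. Lions, On ergodic stochastic control, *Comm. Partial Differential Equations* 23 (1998).
- [BKS] O. Butkovsky, A. Kulik, M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, *Ann. Appl. Probab.* 30 (2020).
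- [CF] S. N. Cohen, V. Fedyashov, Classical adjoints for ergodic stochastic control, arXiv:1511.04255.
- [Co] G. Conforti, Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton–Jacobi–Bellman equations, arXiv:2206.04009.
- [DHT] A. Debussche, Y. Hu, G. Tessitore, Ergodic BSDEs under weak dissipative assumptions, *Stochastic Process. Appl.* 121 (2011).
- [DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
- [ET] N. El Karoui, X. Tan, Capacities, measurable selection and dynamic programming, Part II, arXiv:1310.3364.
- [FHT] M. Fuhrman, Y. Hu, G. Tessitore, Ergodic BSDEs and optimal ergodic control in Banach spaces, *SIAM J. Control Optim.* 48 (2009).
- [HM] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011.
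- [HMS] M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, *Probab. Theory Related Fields* 149 (2011).
- [Kr] N. V. Krylov, Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes, *Electron. J. Probab.* 9 (2004).
- [Ku] H. J. Kushner, Optimality conditions for the average cost per unit time problem with a diffusion model, *SIAM J. Control Optim.* 16 (1978).
- [MZ] C. Ma, H. Zhao, Ergodic stochastic optimal control problems, arXiv:2608.15243.
- [OTV] C. Orrieri, G. Tessitore, P. Veverka, Ergodic maximum principle for stochastic systems, arXiv:1610.07027.
- [OV] C. Orrieri, P. Veverka, Necessary stochastic maximum principle for dissipative systems on infinite time horizon, *ESAIM Control Optim. Calc. Var.* 23 (2017).
- [Pe] S. Peng, A general stochastic maximum principle for optimal control problems, *SIAM J. Control Optim.* 28 (1990).
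- [Wi] J. C. Willems, Dissipative dynamical systems, Part I, *Arch. Rational Mech. Anal.* 45 (1972).
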